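# The canonical topology of a dp-finite field in every rank and characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fields may carry extra structure, and rings are commutative. A *ring topology* on a field is always Hausdorff and non-discrete. A *V-topology* is one induced by a non-trivial valuation or absolute value.

An unstable field $K$ of finite dp-rank carries Johnson's *canonical topology*. A basis of neighbourhoods of $0$ consists of the sets $X-X$, with $X\subseteq K$ definable of full dp-rank.

### Previous results

The source paper [IV] proves the following in dp-rank 2.

1. In characteristic 0, the canonical topology is definable, and there is a unique definable V-topology.
2. In a resplendent model of characteristic 0, the canonical topology is either a V-topology or is induced by $x\mapsto(x,\delta x)$, for a valuation and a derivation $\delta$.
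3. The second case occurs.
4. In odd characteristic, the canonical topology is a V-topology. Characteristic 2 is left open.

Johnson later extended item 1 to all finite ranks and all characteristics [V, VI]. He showed that the canonical topology is a $W_n$-topology (defined in §2), decomposed $W_n$-topologies into independent local components, and proved the dp-finite Shelah conjecture. In [J] he showed that every definable ring topology on a dp-finite field is a generalized t-henselian $W_n$-topology.

These are the strongest results I know, and they do not identify the canonical topology. To my knowledge, items 2–4 have not been extended beyond rank 2; for rank 3, [IV, §11] gives a conjectural list. This account of the literature is from memory.

### New results

We extend items 2–4 to all finite ranks, including characteristic 2.

**Definition.** A *presentation* of a ring topology $\tau$ on $K$ is a triple $(L,A,e)$ in which:

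- $L$ is a non-trivially valued field of residue characteristic 0;
- $A$ is a local $L$-algebra of finite dimension $d$ with residue field $L$, topologized as $L^d$;
- $e:K\to A$ is a ring homomorphism with dense image that induces $\tau$.

Composing $e$ with the residue map $\pi:A\to L$ identifies $K$ with a dense subfield of $L$. Extending scalars to the completion of $L$ gives a *complete* presentation, in which $A$ is the completion of $(K,\tau)$. The topology in item 2 is the case $L=K$, $A=K[\varepsilon]/(\varepsilon^2)$, $e(x)=x+\delta(x)\varepsilon$.

**Theorem A.** *Let $K$ be an unstable field of finite dp-rank $n$, with canonical topology $\tau$.*

1. *If $\operatorname{char}K>0$, then $\tau$ is a V-topology, and it is the only definable ring topology on $K$.*
2. *If $\operatorname{char}K=0$, then after passing to an elementary extension, $\tau$ has a complete presentation $(L,A,e)$ with the following properties.*
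   - *$\dim_LA$ is the least $d$ for which $\tau$ is a $W_d$-topology. In particular $\dim_LA\le n$.*
   - *The proper ideals $I$ of $A$ correspond bijectively, via $K\to A/I$, to the ring topologies coarser than $\tau$. These include all definable ring topologies.*

Every algebra occurs, and the dimension bound is sharp.

**Theorem B.** *Let $k$ be a countable field of characteristic 0, and $A_0$ a local $k$-algebra of finite dimension $d$ with residue field $k$. There is an algebraically closed field $K$ with a subring $R$ such that $(K,R)$ is unstable of dp-rank exactly $d$, and its canonical topology has a presentation with $L\supseteq k$ and $A=A_0\otimes_kL$.*

The main tool is a purely topological theorem.

**Theorem C.** *Let $\tau$ be a first countable $W_n$-topology on any field $K$, and let $A$ be the completion.*

1. *Every ideal of $A$ is closed, and $A$ is Artinian of length at most $n$.*
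2. *Let $\tau_I$ be the topology induced by $K\to A/I$. Then $I\mapsto\tau_I$ is a bijection from the proper ideals to the ring topologies coarser than $\tau$, and $A/I$ is the completion of $(K,\tau_I)$.*
3. *$\tau_I$ is a V-topology if and only if $I$ is maximal.*
4. *If $K$ is perfect of positive characteristic, then $A$ is reduced.*

In §6 we show that one can take $L=K$ in ranks at most 3, which recovers item 2, but not in general.

**Sources of ideas.** The proof of Theorem C uses Banach's open mapping argument, as in the classical proofs that ideals of Noetherian Banach algebras are closed. Encoding operators as homomorphisms into finite algebras follows Moosa and Scanlon [MS]. Section 4 iterates Johnson's lifting theorem for derivations. Bounding dp-rank by translating formulas into an algebraically closed valued field is the strategy of [IV, §10].

## 2. Preliminaries

"Neighbourhood" means neighbourhood of $0$ unless stated otherwise. See [PZ] for the following background.

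A subset $S$ of a topological ring is *bounded* if for every neighbourhood $V$ there is a neighbourhood $V'$ with $V'S\subseteq V$. In a field, this is equivalent to every neighbourhood containing $cS$ for some $c\ne0$. Hence bounded sets stay bounded in coarser ring topologies. Finite sums, products and closures of bounded sets are bounded. A topology is *locally bounded* if it has a bounded neighbourhood $U$; the sets $cU$, $c\neq 0$, then form a basis at $0$.

A ring topology is a V-topology exactly when $(K\setminus U)^{-1}$ is bounded for every neighbourhood $U$. V-topologies are minimal among ring topologies, and their completions are fields. A *V-coarsening* of $\tau$ is a V-topology coarser than $\tau$.

Following [V], $S\subseteq K$ is a *$W_n$-set* if for all $x_0,\dots,x_n\in K$, some $x_i$ lies in $\sum_{j\ne i}Sx_j$. A *$W_n$-topology* is a locally bounded ring topology with a bounded $W_n$-set.

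For definable topologies, all these properties are first-order. We use the same letter for the topology defined by the same formula in an elementary extension.

We use the following results of Johnson.

**Fact 2.1.**

(a) [V] Every $W_n$-topology has a V-coarsening. If the topology is definable in some structure, so are all its V-coarsenings.

(b) [V] The canonical topology of an unstable field of finite dp-rank $n$ is a definable $W_n$-topology.

(c) [VI] An unstable dp-finite field has a unique definable V-topology.

**Fact 2.2** ([IV, Theorem A.20]). Let $\mathcal O\supseteq\mathbb Q$ be a valuation ring whose value group is $p$-divisible for some prime $p$. Let $f:M\to M'$ be a surjection of $\mathcal O$-modules, and $\partial:\mathcal O\to M'$ a derivation. In some elementary extension of $(\mathcal O,M,M',f,\partial)$, there is a derivation $\delta:\mathcal O\to M$ with $f\delta=\partial$.

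By Robinson's joint consistency theorem, the same conclusion holds in an elementary extension of any structure interpreting these data.

We also use *formal smoothness*: if $C$ is a $\mathbb Q$-algebra and $W$ is a nilpotent ideal, every homomorphism from a field of characteristic 0 to $C/W$ lifts to $C$.

The next two lemmas are known. We include the short proofs.

**Lemma 2.3.** *Let $K$ be unstable of finite dp-rank $n$.*

(a) *Every definable ring topology is coarser than the canonical topology.*

(b) *A formula defining the canonical topology also defines it in every elementary extension.*

(c) *$K$ is perfect, and $K^\times/(K^\times)^p$ is finite for some prime $p$.*

*Proof.* (a) Let $X$ be a definable neighbourhood. Every finite set has a non-zero multiple inside $X$. By compactness, in a saturated extension, so does the set of witnesses to an ict-pattern of depth $n$. Thus $X$ has dp-rank $n$. The sets $X-X$ form a basis at $0$ for the given topology, so (a) follows.

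(b) The basic canonical neighbourhoods are the instances of a set of formulas that does not depend on the model [IV, Remark 6.8]. So the transferred topology is finer than the canonical topology of the extension. It is coarser by (a).

(c) If $\operatorname{char}K=p$ and $a\notin K^p$, then $(x,y)\mapsto x^p+ay^p$ injects $K^2$ into $K$, contradicting finite dp-rank. If $K^\times/(K^\times)^p$ were infinite for $n+1$ primes $p$, the cosets would form an ict-pattern of depth $n+1$, by the Chinese remainder theorem. ∎

**Lemma 2.4.** *A structure with a definable locally bounded ring topology has an elementary extension in which that topology is first countable.*

*Proof.* Let $U$ be a definable bounded neighbourhood. Build an elementary chain with fields $K_0\subseteq K_1\subseteq\cdots$ and elements $c_i\in K_{i+1}^\times$ such that $c_iU\subseteq cU$ for all $c\in K_i^\times$. In the union, the sets $c_iU$ form a basis at $0$. ∎

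## 3. Completions, and positive characteristic

**Lemma 3.1.** *Let $K$ be a field with a ring topology and a bounded $W_n$-set $S$. Let $A$ be a Hausdorff topological ring containing $K$ as a dense topological subring. Write $\langle x_1,\dots,x_m\rangle$ for the closure of $\sum_i Sx_i$ in $A$, with $\langle\ \rangle=\{0\}$.*

(a) *For every $X\subseteq A$ there are $m\le n$, elements $x_1,\dots,x_m\in X$, and a neighbourhood $V$ such that $X\cap V\subseteq\langle x_1,\dots,x_m\rangle$.*

(b) *There is no chain $I_0\subsetneq\dots\subsetneq I_{n+1}$ of closed ideals of $A$.*

*Proof.* By density, $S$ is bounded in $A$. So for each neighbourhood $V$ there is a neighbourhood $V^\flat$ such that
$$\varepsilon-\sum_{j=1}^r s_j\varepsilon_j\in V\qquad\text{for all } r\le n,\ s_j\in S,\ \varepsilon,\varepsilon_j\in V^\flat .$$

We first show:

$(*)$ For all $x_0,\dots,x_n\in A$, some $x_i$ lies in $\langle x_j:j\ne i\rangle$.

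Otherwise, choose $V$ such that $x_i+V$ misses $\sum_{j\ne i}Sx_j$ for every $i$. Choose $y_i=x_i+\varepsilon_i\in K$ with $\varepsilon_i\in V^\flat$. For some $i$ we have $y_i=\sum_{j\ne i}s_jy_j$ with $s_j\in S$. Then
$$\sum_{j\ne i}s_jx_j=x_i+\varepsilon_i-\sum_{j\ne i}s_j\varepsilon_j\in x_i+V,$$
a contradiction.

Now suppose that (a) or (b) fails. We can then choose $x_0,\dots,x_n$ successively so that
$$x_i\notin\langle x_0,\dots,x_{i-1}\rangle,$$
with $x_i$ in any neighbourhood prescribed after the earlier choices. If (a) fails, this is immediate, with $x_i\in X$. If (b) fails, take $x_i\in I_{i+1}\setminus I_i$ and multiply it by a small element of $K^\times$.

After choosing $x_i$, choose $V_i$ such that $x_i+V_i$ misses $\sum_{j<i}Sx_j$, and require all later $x_j$ to lie in $V_i^\flat$. Then $x_i+V_i^\flat$ misses $\sum_{j\ne i}Sx_j$ for every $i$. This contradicts $(*)$. ∎

**Corollary 3.2.** *Let $\sigma$ be a ring topology coarser than a $W_n$-topology $\tau$. Then $\sigma$ is a $W_n$-topology, and the $\sigma$-closure of every $\tau$-neighbourhood is a $\sigma$-neighbourhood.*

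*Proof.* A $\tau$-bounded $W_n$-set $S$ is $\sigma$-bounded. Apply Lemma 3.1(a) with $A=X=(K,\sigma)$. We obtain a $\tau$-bounded set $T=\sum Sx_i$ whose $\sigma$-closure is a $\sigma$-neighbourhood. This closure is $\sigma$-bounded, which proves the first claim. Every $\tau$-neighbourhood contains a non-zero multiple of $T$, which proves the second. ∎

**Lemma 3.3** (Banach). *Let $f:G\to H$ be a continuous homomorphism of Hausdorff abelian groups, with $G$ complete and first countable. If $\overline{f(V)}$ is a neighbourhood for every neighbourhood $V$, then $f$ is open.*

*Proof.* Given a closed neighbourhood $V_0$, choose a basis $V_1,V_2,\dots$ with $V_{i+1}+V_{i+1}\subseteq V_i$ for $i\ge0$. Given $y\in\overline{f(V_1)}$, recursively choose $x_i\in V_i$ with $y-f(x_1+\dots+x_i)\in\overline{f(V_{i+1})}$. Then $\sum x_i$ converges to some $x\in V_0$, and $f(x)=y$. Thus $f(V_0)\supseteq\overline{f(V_1)}$. ∎

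An open $K$-linear map of topological $K$-vector spaces is surjective, because every vector has arbitrarily small non-zero scalar multiples.

**Proof of Theorem C.** Fix a bounded $W_n$-set $S$.

(1) Let $I$ be an ideal. Lemma 3.1(a) gives $x_1,\dots,x_m\in I$ and an open neighbourhood $V$ with $I\cap V\subseteq\langle x_1,\dots,x_m\rangle$. Taking closures, $\bar I\cap V\subseteq\langle x_1,\dots,x_m\rangle$. Consider
$$f:A^m\to\bar I,\qquad (a_i)\mapsto\sum a_ix_i .$$
Any neighbourhood $U$ in $A$ contains $cS$ for some $c\in K^\times$, and then $\overline{f(U^m)}\supseteq\bar I\cap cV$. By Lemma 3.3, $f$ is open, hence surjective. Its image lies in $I$, so $I=\bar I$. Lemma 3.1(b) now bounds the length of $A$ by $n$.

(2) Let $\sigma$ be a ring topology coarser than $\tau$, with completion $A_\sigma$. By Corollary 3.2 and Lemma 3.3, the natural map $\rho:A\to A_\sigma$ is open, hence surjective. Thus $\sigma=\tau_{\ker\rho}$.

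Conversely, let $I$ be a proper ideal. It is closed and $A$ is complete metrizable, so $A/I$ is Hausdorff and complete. The field $K$ embeds densely in $A/I$. Thus $A/I$ is the completion of $(K,\tau_I)$, and the corresponding map $\rho$ has kernel $I$.

(3) If $\tau_I$ is a V-topology, its completion $A/I$ is a field. Conversely, let $I$ be maximal. By Corollary 3.2 and Fact 2.1(a), $\tau_I$ has a V-coarsening $\tau_J$. The map $A\to A/J$ factors through $A/I$, so $J=I$.

(4) Let $M_1,\dots,M_r$ be the maximal ideals and $N$ the nilradical. The isomorphism $A/N\to\prod A/M_i$ is a homeomorphism. Indeed, its inverse is $(a_i+M_i)_i\mapsto\sum\epsilon_ia_i+N$, where $\epsilon_i$ is $1$ modulo $M_i$ and $0$ modulo the other maximal ideals.

Put $q=p^n$, where $p=\operatorname{char}K$. Since $N^n=0$, the map $a\mapsto a^q$ induces a continuous homomorphism $\psi:A/N\to A$.

Let $z\in N$. Choose $x_j\in K$ converging to $z$, and write $x_j=y_j^q$ with $y_j\in K$. In each V-topology $\tau_{M_i}$ we have $y_j^q\to0$, hence $y_j\to0$. So $y_j+N\to0$ in $A/N$, and $x_j=\psi(y_j+N)\to0$ in $A$. Thus $z=0$. ∎

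**Corollary 3.4.** *Every $W_n$-topology on a perfect field of positive characteristic is generated by at most $n$ V-topologies.*

*Proof.* In the first countable case, Theorem C shows that the completion is the topological product of its residue fields, and the claim follows.

In general, name a bounded neighbourhood $U$ and take a countable elementary substructure of $(K,+,\cdot,U)$. Its topology is first countable, so it is generated by at most $n$ V-coarsenings. These are definable by Fact 2.1(a). The statement that their formulas define V-topologies generating the given topology is first-order, so it holds in $K$. ∎

**Proof of Theorem A(1).** The field $K$ is perfect by Lemma 2.3(c). By Fact 2.1, $\tau$ is a $W_n$-topology with exactly one V-coarsening. Corollary 3.4 shows that $\tau$ equals this coarsening. Every definable ring topology is coarser than $\tau$ by Lemma 2.3(a), and so equals $\tau$ by minimality of V-topologies. ∎

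## 4. Characteristic zero

Theorem C produces an Artinian ring. To obtain a presentation, we need a coefficient field compatible with its topology.

**Proposition 4.1.** *Let $K$ have characteristic 0, with $K^\times/(K^\times)^p$ finite for some prime $p$. Let $\tau$ be a definable $W_n$-topology with exactly one V-coarsening $\nu$. In some elementary extension, $\tau$ has a presentation of dimension at most $n$ with $p$-divisible value group.*

*Proof.* By Fact 2.1(a), $\nu$ is definable. It remains the only V-coarsening in every elementary extension: two distinct ones would be definable, and the existence of parameters defining them would descend to $K$.

**Step 1: subrings defining the topologies.** Choose definable bounded neighbourhoods $U$ for $\tau$ and $U'$ for $\nu$. In a $|K|^+$-saturated extension $F$, put
$$R=\bigcup_{c\in K^\times}cU(F),\qquad \mathcal O=\bigcup_{c\in K^\times}cU'(F).$$
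Both are $K$-algebras, because sums and products of bounded sets are bounded. They are open for $\tau$ and $\nu$ respectively, and bounded by saturation.

Since $(K\setminus U')^{-1}$ is $\nu$-bounded, $\mathcal O$ is a valuation ring. It induces $\nu$ and contains $\mathbb Q$. Its value group is $p$-divisible, since $F^\times=K^\times(F^\times)^p$ and $K^\times\subseteq\mathcal O^\times$.

As $U$ is $\nu$-bounded, $R\subseteq\mathcal O$. By Corollary 3.2, the $\nu$-closure of $U$ contains $cU'$ for some $c\in K^\times$. This transfers to $F$, so $R$ is $\nu$-dense in $\mathcal O$.

Applying Lemma 2.4 to $(F,R,\mathcal O)$, we may also assume that $\tau$ is first countable on $F$.

**Step 2: completion.** Let $A$ be the $\tau$-completion of $F$. Let $L$ be the $\nu$-completion, with valuation ring $\mathcal O_L$. By Theorem C, $A$ is local of length $d\le n$, and its residue map $\pi:A\to L$ is open.

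Let $B$ be the closure of $R$ in $A$. The sets $cB$, $c\in F^\times$, form a basis at $0$. The subgroup $\pi(B)$ is open, hence closed, and $R$ is dense in it. Therefore
$$\pi(B)=\mathcal O_L. \tag{1}$$

Choose a composition series of ideals $A=N_0\supset N_1\supset\dots\supset N_d=0$. Then $N_1=\ker\pi$, and each $N_j/N_{j+1}$ is a one-dimensional $L$-vector space. Choose $u_j\in(B\cap N_j)\setminus N_{j+1}$. We have
$$N_j\not\subseteq B+N_{j+1}\qquad(j<d). \tag{2}$$
Otherwise, scaling gives $N_j\subseteq cB+N_{j+1}$ for all $c\in F^\times$. This is impossible because $N_{j+1}$ is closed.

We now take elementary extensions of the many-sorted structure consisting of all these data, keeping the notation. Completeness may be lost. The algebraic properties above, including (1) and (2), are preserved. The sets $cB$ still define a ring topology on $A$ that induces $\tau$ on the dense subfield $F$.

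**Step 3: a bounded coefficient field.** Let $B_j$ be the image of $B$ in $A/N_j$. For $1\le j\le d$ we construct a ring section $s_j:L\to A/N_j$ of the residue map with $s_j(\mathcal O_L)\subseteq B_j$. For $j=1$, use (1).

Suppose $s_j$ is given, with $j<d$. By formal smoothness it lifts to a homomorphism $t:L\to A/N_{j+1}$. Put
$$W=N_j/N_{j+1},\qquad W_0=W\cap B_{j+1}.$$
Then $W^2=0$, and $W_0$ is an $\mathcal O_L$-submodule of $W$ by (1). For $x\in\mathcal O_L$, choose $b\in B_{j+1}$ lifting $s_j(x)$, and define
$$\partial x=(b-t(x))+W_0\in W/W_0 .$$
This is independent of $b$ and additive. It is a derivation, because for $w,w'\in W$,
$$(t(x)+w)(t(x')+w')=t(xx')+xw'+x'w .$$

Name $s_j$ and $t$, and apply Fact 2.2. In an elementary extension, $\partial$ lifts to a derivation $\delta:\mathcal O_L\to W$. Extend $\delta$ to $L$ by the quotient rule. Then $s_{j+1}=t+\delta$ is a ring section. For $x$ and $b$ as above, $s_{j+1}(x)\in b+W_0\subseteq B_{j+1}$. This completes the induction.

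**Step 4: the topology.** Make $A$ an $L$-algebra using $s_d$. Then $u_0,\dots,u_{d-1}$ is a basis, and $B$ is an $\mathcal O_L$-module containing $\Lambda=\bigoplus_j\mathcal O_Lu_j$.

By (2), the image of $B\cap N_j$ in $N_j/N_{j+1}\cong L$ is a proper $\mathcal O_L$-submodule. Proper submodules of $L$ are bounded. So there is a non-zero $\lambda\in\mathcal O_L$ with $\lambda(B\cap N_j)\subseteq\mathcal O_Lu_j+N_{j+1}$ for all $j<d$. Since $\mathcal O_Lu_j\subseteq B$, this gives
$$\lambda(B\cap N_j)\subseteq\mathcal O_Lu_j+(B\cap N_{j+1}).$$
Iterating, $\lambda^dB\subseteq\Lambda\subseteq B$.

Hence the sets $\mu B$, $\mu\in L^\times$, form a basis at $0$ for the product topology on $A$. Both this topology and the topology of Step 2 are ring topologies in which $B$ is open. Each has a basis at $0$ consisting of unit multiples of $B$, so they coincide. Thus $(L,A,F\hookrightarrow A)$ is a presentation. ∎

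**Proof of Theorem A(2).** Fact 2.1 and Lemma 2.3 allow us to apply Proposition 4.1. Being a presentation of dimension $d$ is a first-order property of $(K,L,A,e)$. By Lemma 2.4 we may therefore assume that $\tau$ is first countable. Now complete $L$, so that $A$ is the completion of $(K,\tau)$. The assertions about ideals follow from Theorem C(2) and Lemma 2.3(a).

If $\tau$ is a $W_m$-topology, then $d\le m$ by Theorem C(1). It remains to show that $\tau$ is a $W_d$-topology. Let $\Lambda\subseteq A$ be a bounded open set containing $\mathcal O_L\cdot1$. We show that $e^{-1}(\Lambda)$ is a $W_d$-set.

Take $x_0,\dots,x_d\in K$, which we may assume non-zero. The $e(x_j)$ are $L$-linearly dependent. Dividing a relation by a coefficient of least valuation gives, for some $i$, a solution of
$$e(x_i)=\sum_{j\ne i}a_je(x_j)$$
with all $a_j\in\mathcal O_L$. Approximate all but one of the $a_j$ by elements of $e(K)$, and solve for the remaining one. It lies in $e(K)$ and depends continuously on the others. Close enough approximations give a solution with all $a_j\in e(K)\cap\Lambda$. ∎

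## 5. Every algebra occurs

We prove Theorem B. We use these standard facts about algebraically closed non-trivially valued fields $L$, which follow from quantifier elimination and dp-minimality; see [vdD, S].

- The dimension of a definable set is that of its Zariski closure. It is definable in families and additive in fibres.
- A definable subset of $L^r$ has dimension $r$ exactly when it has non-empty interior.
- A subset of $L^r$ that is definable over a subfield $k$ and has empty interior lies in a hypersurface defined over $k$.
- The dp-rank of a definable set is at most its dimension.

### Construction

We may assume that $k$ is algebraically closed. Let $C\supseteq k$ be a countable algebraically closed field of infinite transcendence degree over $k$. Let $L$ be the field of Puiseux series in $t$ over $C$, with valuation $v$ and valuation ring $\mathcal O$. Put
$$A=A_0\otimes_kL,\qquad\Lambda=A_0\otimes_k\mathcal O,\qquad\mathcal A=(A,+,\cdot,\Lambda).$$
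Let $N$ be the maximal ideal of $A$ and $\pi:A\to L$ the residue map. A $k$-basis of $A_0$ identifies $A$ with $L^d$, and makes $\mathcal A$ definable over $k$ in the valued field $L$. The coefficient field $L\subseteq A$ is **not** named in $\mathcal A$.

The field $L$ is second countable, and its non-empty open sets are uncountable. So there is a dense sequence $(a_i)$ in $A$ whose residues $\pi(a_i)$ are algebraically independent over $k$. Every non-zero element of $\mathbb Q[a_0,a_1,\dots]$ is a unit of $A$, so the $a_i$ generate a subfield. By Hensel's lemma, this subfield has an algebraic closure $K$ inside $A$. The fields $\pi(K)$ and $k$ are algebraically independent over $\overline{\mathbb Q}$, hence linearly disjoint over $\overline{\mathbb Q}$.

Put $R=K\cap\Lambda$. The topology $\tau_R$ that $A$ induces on $K$ has the sets $cR$, $c\in K^\times$, as a basis at $0$. It is definable in $(K,R)$ and has the required presentation. The family of sets $cR$ contains an infinite chain, so $(K,R)$ is unstable.

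### Definable sets in $\mathcal A$

**Lemma 5.1.** *If $Y\subseteq A^m$ is $\emptyset$-definable in $\mathcal A$ and has empty interior, then $\pi(Y)$ lies in a hypersurface defined over $k$.*

*Proof.* Call $x\in L^m$ *good* if there are an integer $h\ge0$ and $k$-linear derivations $D_1,\dots,D_m$ of $L$ such that
$$v(D_iz)\ge v(z)\ \text{ for all }z,\qquad D_ix_i=t^h,\qquad D_ix_j=0\ \text{ for } i\ne j.$$

Good points are dense. To see this, start with finite series $x_1^0,\dots,x_m^0$. Choose $c_1,\dots,c_m\in C$ algebraically independent over the field $k'$ generated by $k$ and their coefficients. Put $x_j=x_j^0+c_jt^h$, with $h$ large. Extend the derivations $\partial/\partial c_i$ of $k'(c_1,\dots,c_m)$ to $C$, and apply them coefficientwise to $L$.

*Claim. If $\xi\in Y$ and $x=\pi(\xi)$ is good, then $Y$ contains a neighbourhood of $\xi$ in the fibre $\pi^{-1}(x)$.*

Extend $v$ to $A$ and $A^m$ by taking the minimum over coordinates. Then $v(ab)\ge v(a)+v(b)$, and $\Lambda=\{a:v(a)\ge0\}$. Extend $D_i$ to $A$ as $1\otimes D_i$. These derivations commute with $\pi$, preserve each power $N^r$, and do not decrease $v$.

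Choose $c\ge0$ with $v(\xi)\ge-c$. Let $\zeta\in\pi^{-1}(x)$ satisfy $v(\zeta-\xi)\ge d(h+c)$. For $r=1,\dots,d$ we find $\eta\in Y$ with
$$\eta\equiv\zeta\pmod{N^r},\qquad v(\zeta-\eta)\ge(d-r+1)(h+c). \tag{3}$$
Since $N^d=0$, the case $r=d$ gives $\zeta\in Y$.

For $r=1$, take $\eta=\xi$. Suppose $\eta$ satisfies (3) for some $r<d$. Then $\pi(\eta)=x$ and $v(\eta)\ge-c$. Consider the derivation
$$\Delta=\sum_i t^{-h}(\zeta_i-\eta_i)D_i .$$
Its coefficients lie in $N^r$ and have value at least $(d-r)(h+c)+c\ge0$. Hence $\Delta$ is nilpotent and preserves $\Lambda$. So $\theta=\exp\Delta$ is an automorphism of $\mathcal A$, and $\theta(\eta)\in Y$. Moreover,
$$\theta(\eta_j)\equiv\eta_j+\Delta\eta_j\equiv\zeta_j\pmod{N^{r+1}},\qquad v(\theta(\eta)-\eta)\ge(d-r)(h+c).$$
Thus $\theta(\eta)$ satisfies (3) for $r+1$. This proves the claim.

Suppose that $\pi(Y)$ lies in no hypersurface over $k$. Then it contains a non-empty open set. By the claim, the definable set of points over which the fibre of $Y$ has dimension $(d-1)m$ is Zariski dense. Hence $\dim Y=dm$, so $Y$ has non-empty interior, a contradiction. ∎

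### Definable sets in $(K,R)$

Let $\mathcal M$ be the structure consisting of $L$, $A$, $K$ and all the data above, with constants for $k$. Let $\mathcal M^*$ be an $\aleph_1$-saturated elementary extension. It has two properties.

**(P1)** *The fields $\pi(K^*)$ and $k$ are linearly disjoint over $\overline{\mathbb Q}$.* This holds because linear independence over $\pi(K)$ of a given tuple from $k$ is first-order. Consequently, tuples in $K^*$ that are algebraically independent over $\mathbb Q$ have residues algebraically independent over $k$.

**(P2)** *Every root in $A^*$ of a monic separable polynomial over $K^*$ lies in $K^*$.* Indeed, suppose $\prod_i(a-b_i)=0$ with distinct $b_i\in K^*$. Since $A^*$ is local, at most one factor is a non-unit, and that factor is zero.

**Lemma 5.2.** *For every formula $\varphi(\bar x)$ of $(K,R)$, there is a formula of $\mathcal A$ that agrees with $\varphi$ on tuples from $K^*$.*

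*Proof.* By compactness, it suffices to show that finite tuples $a,a'$ from $K^*$ with the same $\mathcal A^*$-type have the same $(K^*,R^*)$-type. Such tuples satisfy the same atomic formulas. We verify the back-and-forth property: given $b\in K^*$, we find $b'\in K^*$ such that $ab$ and $a'b'$ have the same $\mathcal A^*$-type.

Suppose $b$ is algebraic over $\mathbb Q(a)$. Saturation gives a suitable $b'\in A^*$, and (P2) shows that $b'\in K^*$.

Suppose $b$ is transcendental over $\mathbb Q(a)$. We claim that every $\mathcal A$-formula $\psi(a,y)$ satisfied by $b$ defines a set with non-empty interior. Having non-empty interior is expressible in $\mathcal A$, since the unit multiples of $\Lambda$ form a basis at $0$.

Assume that $\psi(a,A^*)$ has empty interior. Write $a=(a^0,a^1)$, where $a^0$ is a transcendence basis of $\mathbb Q(a)$, of length $m$. By (P2), $a^1$ satisfies an $\mathcal A$-formula $\chi(a^0,z)$ with finitely many solutions. We may arrange that $\chi(x,z)$ has finitely many solutions for every $x$. Define $Y\subseteq(A^*)^{m+1}$ by
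$$(x,y)\in Y\iff\exists z\,\bigl[\chi(x,z)\wedge\psi(x,z,y)\wedge\psi(x,z,A^*)\text{ has empty interior}\bigr].$$
Each fibre $Y_x$ has dimension less than $d$, so $Y$ has empty interior. By Lemma 5.1 and transfer, $\pi(Y)$ lies in a hypersurface over $k$. But $(a^0,b)\in Y$, contradicting (P1). This proves the claim.

It follows that each corresponding set $\psi(a',A^*)$ has non-empty interior, and so meets the dense set $K^*$. Saturation now gives $b'$. ∎

**Proof of Theorem B.** By Lemma 5.2, every definable $X\subseteq K$ has the form $K\cap Y$, with $Y\subseteq L^d$ definable in the valued field $L$. The same lemma turns any ict-pattern in $X$ into one in $Y$. Hence
$$\operatorname{dp-rk}X\le\dim Y\le d. \tag{4}$$

Let $n=\operatorname{dp-rk}(K,R)\le d$, and let $\tau$ be the canonical topology. By Lemma 2.3(a), $\tau_R$ is coarser than $\tau$. So $\tau_R$ is a $W_n$-topology, by Fact 2.1(b) and Corollary 3.2. The algebra $A$ has a chain of $d+1$ closed ideals, so Lemma 3.1(b) gives $d\le n$. Thus $n=d$.

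If $X$ has dp-rank $d$, then (4) shows that $Y$ has non-empty interior. So $X-X$ is a $\tau_R$-neighbourhood. Therefore $\tau=\tau_R$. ∎

## 6. When can one take $L=K$?

**Proposition 6.1.** *Suppose a definable topology has a presentation with $p$-divisible value group and $A=A_0\otimes_{\mathbb Q}L$, where $A_0$ is local with residue field $\mathbb Q$. Then in some elementary extension it has a presentation $(K,A_0\otimes_{\mathbb Q}K,e)$.*

*Proof.* Choose a basis $u_0=1,u_1,\dots,u_{d-1}$ of $A_0$ such that each $N_j=\operatorname{span}(u_j,\dots,u_{d-1})$ is an ideal. Write $e=\sum_j u_j\otimes e_j$, so that $e_0$ is the inclusion $K\subseteq L$. Suppose $e_0,\dots,e_{j-1}$ take values in $K$, with $j\geq 1$. We arrange the same for $e_j$.

By formal smoothness, $\sum_{i<j}u_i\otimes e_i$ lifts to a homomorphism $K\to(A_0/N_{j+1})\otimes K$. Let $f:K\to K$ be its last coordinate. Then $D_0=e_j-f$ is a derivation $K\to L$.

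Let $\mathcal O=K\cap\mathcal O_L$. By density, $L/\mathcal O_L=K/\mathcal O$. By Fact 2.2, after an elementary extension of all the data, there is a derivation $\delta:K\to K$ such that $D=D_0-\delta$ maps $\mathcal O$ into $\mathcal O_L$. Now complete $L$. For $c\in\mathcal O$ we have $D(c^2\mathcal O)\subseteq c\mathcal O_L$. So $D$ is continuous and extends to a continuous derivation of $L$.

The derivation $a\otimes x\mapsto u_ja\otimes Dx$ of $A$ is continuous and nilpotent. The exponential of its negative is a topological ring automorphism $\theta$ of $A$, so $\theta e$ is again a presentation. Its coordinates below $j$ are unchanged, and its $j$-th coordinate is $e_j-D=f+\delta$, which takes values in $K$. Induction on $j$ completes the proof. ∎

**Corollary 6.2.** *Let $K$ be a sufficiently resplendent unstable field of characteristic 0 and dp-rank at most 3. There are a valuation and derivations $\delta,\delta':K\to K$ such that one of the following maps has dense image and induces the canonical topology:*
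$$x\mapsto x,\qquad x\mapsto(x,\delta x),\qquad x\mapsto(x,\delta x,\delta'x),\qquad x\mapsto\bigl(x,\delta x,\tfrac12\delta^2x+\delta'x\bigr).$$

*Proof.* The local algebras of dimension at most 3 with residue field $L$ are
$$L,\qquad L[\varepsilon]/(\varepsilon^2),\qquad L[\varepsilon,\varepsilon']/(\varepsilon,\varepsilon')^2,\qquad L[\varepsilon]/(\varepsilon^3).$$
All are defined over $\mathbb Q$, so Propositions 4.1 and 6.1 apply. Writing out multiplicativity of $e$ gives the four forms. The conclusion is a single sentence in an expanded language, so resplendence gives it in $K$ itself. ∎

The last two forms are the indecomposable rank 3 types predicted in [IV, §11], except for the summand $\delta'$ in the fourth. I do not claim that this summand can be removed.

In higher rank, the larger field $L$ is sometimes necessary.

**Proposition 6.3.** *There is an unstable field of characteristic 0 and dp-rank 14 whose canonical topology has no presentation with $L=K$ in any elementary extension.*

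*Proof.* Let $\lambda$ be transcendental and $k=\overline{\mathbb Q(\lambda)}$. Apply §5 to
$$A_0=k[x,y]\big/\bigl((g)+(x,y)^5\bigr),\qquad g=xy(x-y)(x-\lambda y).$$
This algebra has dimension 14. Suppose some elementary extension of $(K,R)$ has a presentation over itself. By joint consistency, we may assume it is the field $K^*$ in an elementary extension $\mathcal M^*$ of $\mathcal M$.

Let $\hat A$ be the completion of $K^*$, with maximal ideal $\hat N$ and residue field $\hat L$. The graded $\hat L$-algebra $\bigoplus_i\hat N^i/\hat N^{i+1}$ depends only on the ring $\hat A$. The presentation from §5 shows that the kernel of
$$\operatorname{Sym}^4(\hat N/\hat N^2)\to\hat N^4/\hat N^5$$
is spanned by $g$. The supposed presentation over $K^*$ shows that, in another basis, it is spanned by a quartic with coefficients in $\pi(K^*)$.

The $j$-invariant of a squarefree binary quartic is a rational function over $\mathbb Q$ of its coefficients, unchanged by scaling and by change of basis. Hence
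$$j(g)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}\in k\cap\pi(K^*).$$
By (P1), this intersection is $\overline{\mathbb Q}$. This contradicts the transcendence of $\lambda$. ∎

## References

- [IV] W. Johnson, *Dp-finite fields IV: the rank 2 picture*, arXiv, 2020.
- [V] W. Johnson, *Dp-finite fields V: topological fields of finite weight*, arXiv, 2020.
- [VI] W. Johnson, *Dp-finite fields VI: the dp-finite Shelah conjecture*, arXiv, 2020.
- [J] W. Johnson, *Translating between NIP integral domains and topological fields*, arXiv, 2025.
- [MS] R. Moosa and T. Scanlon, *Model theory of fields with free operators in characteristic zero*, J. Math. Log. 14 (2014).
- [PZ] A. Prestel and M. Ziegler, *Model theoretic methods in the theory of topological fields*, J. Reine Angew. Math. 299/300 (1978).
- [S] P. Simon, *A Guide to NIP Theories*, Cambridge University Press, 2015.
- [vdD] L. van den Dries, *Dimension of definable sets, algebraic boundedness and Henselian fields*, Ann. Pure Appl. Logic 45 (1989).
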